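\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}
\theoremstyle{change}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\x}{\mathfrak x}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\W}{\mathbb W}
\newcommand{\Sch}{\mathcal S}
\newcommand{\U}{{\rm U}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSO}{{\rm PSO}^*}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\End}{{\rm End}}
\newcommand{\ad}{{\rm ad}}
\newenvironment{proof}{\vspace{1ex}\noindent\emph{Proof.}\hspace{0.5em}}{\hspace*{\fill}\rule{1ex}{1ex}\vspace{2ex}}
\newtheorem{lemma}{Lemma.}[subsection]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{corollary}[lemma]{Corollary.}
\newtheorem{proposition}[lemma]{Proposition.}

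\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large The spectrum of the adjoint action over a local field}

\vspace{4ex}
\begin{minipage}{75ex}
\small{\sc Abstract.} We prove that the representation of a non-compact, adjoint, simple group $G$ over a local field of characteristic zero on $L^2(\g)$ is unitarily equivalent to the regular representation, provided $G$ is not on a short list. Gan and Gomez conjectured weak equivalence for all $G$. The list consists of the real Hermitian groups not of tube type and four types of $p$-adic groups. We disprove the conjecture for every group on the list, apart from $\PU(5)$ for a ramified extension, which remains undecided. For the real groups and for $p$-adic $\PU(3)$ we determine the missing representations.
\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

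Let $F$ be a local field of characteristic zero, let $G$ be the group of $F$-points of an absolutely simple $F$-group of adjoint type, and let $\g$ be its Lie algebra. We write $\lambda$ for the left regular representation of $G$, and $\gamma$ for the representation on $L^2(\g)$ given by
$$
 (\gamma(g)\varphi)(x)=\varphi({\rm Ad}(g)^{-1}x).
$$
This is also the representation of $G$ on $L^2(G)$ by conjugation. It is built from the spaces $L^2(G/T)$, where $T$ runs through the maximal tori, so its spectrum records which representations have a torus period.

Gan and Gomez \cite{GG} conjectured that $\gamma$ and $\lambda$ are always weakly equivalent. We say that $G$ is \emph{critical} if $F=\R$ and $G$ is Hermitian but not of tube type, or if $F$ is non-archimedean and $G$ is one of
\begin{equation}\label{critical}
 \PU(3),\qquad\PU(5),\qquad\PSO(6),\qquad\PSO(10).
\end{equation}
Here $\PU(n)$ is the adjoint group of an $n$-dimensional Hermitian space over a quadratic extension $E/F$, and $\PSO(2n)$ is the adjoint group of an $n$-dimensional skew-Hermitian space \emph{of Witt index one} over the quaternion division algebra. Our three main results are as follows.
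\begin{itemize}
 \item If $G$ is neither compact nor critical, then $\gamma$ and $\lambda$ are unitarily equivalent; see Theorem \ref{maintheorem}. This covers all split groups, and all $p$-adic groups of rank at least three.
 \item If $G$ is a critical real group, then $\gamma$ is obtained from $\lambda$ by deleting an explicit infinite family of holomorphic discrete series and their contragredients; see Theorem \ref{realtheorem}.
 \item If $G$ is one of the groups \eqref{critical}, with $E/F$ unramified in the case of $\PU(5)$, then $\gamma$ and $\lambda$ are not weakly equivalent; see Theorem \ref{padictheorem}. For $\PU(3)$ the missing representations are the supercuspidal theta lifts from the compact group $\U(2)$; see Theorem \ref{U3theorem}.
\end{itemize}
The residual characteristic is arbitrary throughout. Two cases are not settled here: the group $\PU(5)$ for ramified $E/F$, and the compact groups $\PGL(1,D)$ for $p$-adic division algebras $D$ of degree different from $2$ and $4$.

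The positive results come from Fourier expansion along unipotent subgroups. If a torus $S$ normalizes a vector group, then replacing $S$ by the kernel of this action changes $L^2(G/S)$ only in its multiplicities. If the relative root system is reduced, repeating this step leads from a maximal torus to the trivial group. Otherwise a compact torus may remain, and we repeat the step inside a Heisenberg group. For three of the groups \eqref{critical} the negative result comes from a Weil representation in which no maximal torus has a fixed vector. For $\PU(5)$ it comes from a representation of a maximal compact subgroup. As a by-product, a compactly supported function on a non-compact, non-critical group is determined by its integrals over the cosets of maximal tori; see Corollary \ref{radon}.

Gan and Gomez were led to their conjecture by an exceptional theta correspondence whose spectral measure is that of $L^2(\mathfrak{sl}_3)$. They treat the case of $\PGL(2)$; we know of no earlier proof for $\PGL(3)$. That $\gamma$ is tempered is well known; see \cite{GG} and, for much more general real homogeneous spaces, \cite{BK}. For the conjugation representation of a general locally compact group see \cite{KM}.

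The analogous problem for finite simple groups of Lie type was solved by Heide, Saxl, Tiep and Zalesski \cite{HSTZ}. There the only missing representation is a Weil representation of certain odd unitary groups. Their Lemma 2.3 is the finite counterpart of our Lemma \ref{basic}. In the $p$-adic case, the torus periods of theta lifts from $\U(1)$ were determined in \cite{BFG}, and those for $\PU(3)$ are used in \cite{AHRR} and \cite{BHLS} to construct packets for $G_2$. The passage through two-variable unitary subgroups in the proof of Theorem \ref{U3theorem} occurs in \cite{AHRR}, where the lifts attached to characters with $\chi^2=1$ already play a special role.

\section{Notation}
We fix a non-trivial unitary character $\psi$ of $F$. The Hilbert symbol is $(\cdot,\cdot)_F$. Algebraic $F$-groups are written in boldface, and their groups of $F$-points in ordinary type. For a quadratic extension $L$ of a field, $L^1$ is the group of elements of norm one.

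\subsection{Groups}\label{groupssec}
Unless we say otherwise, $\mathbf G$ is absolutely simple and adjoint. Let $\mathbf A$ be a maximal split torus and $\mathbf M$ its centralizer. Since $\mathbf G$ is adjoint, the centralizer of any torus has connected center.

We recall from \cite{Ti} the groups whose relative root system is not reduced. Over $\C$ there are none. Over $\R$ their Lie algebras are
$$
 \mathfrak{su}(p,q),\quad\mathfrak{so}^*(4m+2),\quad\mathfrak e_{6(-14)},\quad\mathfrak{sp}(p,q),\quad\mathfrak f_{4(-20)}\qquad(p>q\geq1,\ m\geq1).
$$
The first three are the Hermitian algebras not of tube type. For the last two the center of $\mathbf M$ is $\mathbf A$.

If $F$ is non-archimedean, they are the adjoint groups of the following spaces $V$, with Witt index $r\geq1$ and anisotropic kernel $V_0$ of dimension $d$ over a division algebra $D$.
\begin{equation}\label{table}
\begin{array}{llcl}
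 \toprule
 D&V&d&\text{critical cases}\\
 \midrule
 E&\text{Hermitian}&1&r=1:\ \PU(3);\quad r=2:\ \PU(5)\\
 E&\text{Hermitian}&2&r=1:\ \PSO(6)\\
 \text{quaternion}&\text{Hermitian}&1&\text{none}\\
 \text{quaternion}&\text{skew-Hermitian}&1&r=1:\ \PSO(6)\\
 \text{quaternion}&\text{skew-Hermitian}&2&\text{none}\\
 \text{quaternion}&\text{skew-Hermitian}&3&r=1:\ \PSO(10)\\
 \bottomrule
\end{array}
\end{equation}
The two occurrences of $\PSO(6)$ describe the same groups, namely those of type ${}^2\!A_3={}^2\!D_3$ and rank one.

\subsection{Representations}
Let $\sigma$ and $\tau$ be unitary representations on separable Hilbert spaces. We write $\infty\tau$ for the sum of countably infinitely many copies of $\tau$. We write $\sigma\leq\tau$ if $\sigma$ embeds into $\infty\tau$, and $\sigma\sim\tau$ if $\sigma\leq\tau\leq\sigma$. The latter is equivalent to $\infty\sigma\cong\infty\tau$. Both relations are preserved by restriction and by unitary induction $\Ind$.

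Let $d\pi$ be the Plancherel measure of $G$. For a compact subgroup $C$, the Plancherel theorem gives
\begin{equation}\label{plancherel}
 L^2(G/C)\sim\int^\oplus_{\pi^C\neq0}\pi\,d\pi.
\end{equation}
If $G$ is not compact, then all tempered $\pi$ are infinite-dimensional, so that $\lambda\cong\infty\lambda$.

\section{Generalities on the adjoint action}
In this section $\mathbf G$ may be any adjoint semisimple group. We call $G$ \emph{full} if $\gamma\sim\lambda$. The group $G$ is a product of absolutely simple adjoint groups over finite extensions of $F$, and it is full if every factor is.

\subsection{Reduction to maximal tori}
\begin{lemma}\label{weyl}
 The representation $\gamma$ and the conjugation representation on $L^2(G)$ are both equivalent to $\bigoplus_T\infty L^2(G/T)$, where $T$ runs through the conjugacy classes of maximal tori.
\end{lemma}
\begin{proof}
The finite group $N_G(T)/T$ acts freely on the regular elements of ${\rm Lie}(T)$. Let $\Omega_T$ be a Borel fundamental domain. By the Weyl integration formula, $\g$ is, up to a null set, the disjoint union of the $G$-spaces $G/T\times\Omega_T$, each with a product measure. The same argument applies to the strongly regular elements of $G$.
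\end{proof}

\begin{lemma}\label{descent}
 Let $\mathbf H$ be connected and reductive with center $\mathbf C$, and put $\mathbf H_\ad=\mathbf H/\mathbf C$. Let $T$ run through the conjugacy classes of maximal tori of $H$.
 \begin{enumerate}
  \item The pullback to $H$ of the representation $\gamma$ of $H_\ad$ is $\bigoplus_T\infty L^2(H/T)$.
  \item If $\mathbf H$ is a subgroup of maximal rank in $\mathbf G$ and $H_\ad$ is full, then
  $$
   L^2(G/C)\sim\bigoplus_TL^2(G/T)\leq\gamma.
  $$
 \end{enumerate}
\end{lemma}
\begin{proof}
The proof of Lemma \ref{weyl} also gives i). The group $H/C$ is open and of finite index in $H_\ad$, so the regular representation of $H_\ad$ pulls back to a multiple of $L^2(H/C)$. In the situation of ii) we therefore have $L^2(H/C)\sim\bigoplus_TL^2(H/T)$. Now induce to $G$.
\end{proof}

\subsection{Some compact groups}
The following lemma is known; its second case goes back to Waldspurger \cite{Wa}.
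\begin{lemma}\label{compact}
 Compact adjoint groups over $\R$ are full. So is $\PGL(1,D)$ for a quaternion division algebra $D$ over a non-archimedean field.
\end{lemma}
\begin{proof}
Every irreducible representation of a compact, connected, adjoint Lie group has the weight zero. In the second case $G={\rm SO}(\g)$ and ${\rm O}(\g)=G\times\{\pm1\}$. For an irreducible representation $\sigma$ of ${\rm O}(\g)$, let $n(\sigma)$ be the least $n\geq0$ such that $\sigma$ is a quotient of the Schwartz space $\Sch(\g^n)$. The conservation relation \cite{SZ} states that $n(\sigma)+n(\sigma\otimes\det)=3$. Hence every irreducible representation of $G$ has an extension $\sigma$ with $n(\sigma)\leq1$, and so occurs in $L^2(\g)$.
\end{proof}

\section{Fourier expansion along unipotent subgroups}
In this section we prove that $\gamma\leq\lambda$ for all $G$, and that $\lambda\leq\gamma$ if $G$ is neither compact nor critical.

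\subsection{The basic lemma}
Let $\z\subset\g$ be a commutative subalgebra consisting of nilpotent elements, and let $Z=\exp\z$. For $\ell\in\z^*$ define $\psi_\ell(\exp z)=\psi(\ell(z))$. Let $\mathbf S$ be an $F$-subgroup of a torus of $\mathbf G$, and assume that $\mathbf S$ centralizes $\z$. We set
$$
 I(S,\ell)=\Ind_{SZ}^G(1\otimes\psi_\ell).
$$
If $\z=0$, this is $L^2(G/S)$. In general, the Plancherel theorem for $Z$ gives
\begin{equation}\label{Zdecomp}
 L^2(G/S)\cong\int^\oplus_{\z^*}I(S,\ell)\,d\ell.
\end{equation}

\begin{lemma}\label{basic}
 Let $\x\subset\g$ be an $\mathbf S$-stable subspace such that $\x+\z$ consists of nilpotent elements and
 $$
  \x\cap\z=0,\qquad[\x,\z]=0,\qquad[\x,\x]\subset\ker\ell.
 $$
 Let $\mathbf S_1$ be the kernel of the action of $\mathbf S$ on $\x$. Then $I(S_1,\ell)$ is the sum of $\dim L^2(S/S_1)$ copies of $I(S,\ell)$.
\end{lemma}
\begin{proof}
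By induction in stages, we may replace $G$ by $S\ltimes\exp(\x+\z)$. Both representations are trivial on the normal subgroup $\exp(\ker\ell)$. The quotient is the direct product of $S\ltimes\x$ and $\z/\ker\ell$, and the second factor acts by $\psi_\ell$. It is therefore enough to compare the representations of $S\ltimes\x$ induced from the trivial characters of $S$ and $S_1$.

Let $\rho$ be the representation of $S$ on $L^2(S/S_1)$. After a Fourier transform, the representation induced from $S_1$ acts on $L^2(\x^*,L^2(S/S_1))$ by
$$
 (x\varphi)(\xi)=\psi(\xi(x))\varphi(\xi),\qquad(s\varphi)(\xi)=|\det{}_\x(s)|^{1/2}\rho(s)\varphi(s^{-1}\xi).
$$
The one induced from $S$ is given by the same formulas on scalar functions, without $\rho(s)$.

Consider the $\xi\in\x^*$ with a non-zero component in every weight space of $\mathbf S$ over $\bar F$. They form an open set of full measure, on which $S/S_1$ acts freely. The orbits are locally closed, because the action is algebraic, so there is a Borel cross-section. This gives a Borel function $c$ with values in $S/S_1$ such that $c(s\xi)=s\,c(\xi)$. The unitary operator sending $\varphi$ to $\xi\mapsto\rho(c(\xi))^{-1}\varphi(\xi)$ commutes with $\x$, and removes the factor $\rho(s)$ from the second formula.
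\end{proof}

\subsection{First consequences}
\begin{proposition}\label{first}
 Let $\mathbf T$ be a maximal torus of $\mathbf G$.
 \begin{enumerate}
  \item We have $L^2(G/T)\leq\lambda$. Consequently $\gamma\leq\lambda$.
  \item If $G$ is not compact, its relative root system is reduced, and $\mathbf T\supset\mathbf A$, then $L^2(G/T)\sim\lambda$. Consequently $G$ is full.
  \item If the center of $\mathbf M$ is $\mathbf A$ and $M_\ad$ is full, then $G$ is full.
 \end{enumerate}
\end{proposition}
\begin{proof}
Choose $\mathbf S$ minimal among the $F$-subgroups of $\mathbf T$ with $L^2(G/S)\sim L^2(G/T)$. By Lemma \ref{basic} with $\z=0$, the group $\mathbf S$ acts trivially on every $\mathbf S$-stable commutative subalgebra consisting of nilpotent elements.

i) If $\mathbf S$ had a non-trivial cocharacter over $F$, its highest weight space in $\g$ would be such a subalgebra, with non-trivial action. Hence $S$ is compact, and $L^2(G/S)\subset L^2(G)$.

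ii) The relative root spaces are commutative and $\mathbf T$-stable, so $\mathbf S$ acts trivially on them. They generate a non-zero ideal, which must be $\g$. Thus $\mathbf S=1$.

iii) Choose $\mathbf S$ in the same way, starting from $\mathbf A$ in place of $\mathbf T$. Every line in a relative root space is $\mathbf A$-stable, so again $\mathbf S=1$. Hence $\lambda\sim L^2(G/A)$, and $L^2(G/A)\leq\gamma$ by Lemma \ref{descent}.
\end{proof}

\subsection{Non-reduced root systems}
\begin{proposition}\label{nonreduced}
 If the relative root system is not reduced and $G$ is not critical, then $G$ is full.
\end{proposition}
\begin{proof}
If $F=\R$, then the center of $\mathbf M$ is $\mathbf A$, and we apply Lemma \ref{compact} and iii) of Proposition \ref{first}. The same argument covers the two non-critical quaternionic groups with $r=1$ in \eqref{table}. Indeed, for these $\U(V_0)$ is semisimple, and $M_\ad=\PGL(1,D)\times\PGL(1,D')$, where $D'$ is the quaternion division algebra over $F$ or over a quadratic extension.

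It remains to treat the following cases of \eqref{table}:
$$
 \text{(a)}\quad D=E\text{ and }rd\geq3,\qquad\qquad\text{(b)}\quad D\text{ quaternion and }r\geq2.
$$
Write $V=X\oplus V_0\oplus X'$ with $X$ and $X'$ totally isotropic. The unipotent radical of the stabilizer of $X$ has Lie algebra $\n_1\oplus\z$, where $\n_1\cong{\rm Hom}_D(X',V_0)$, the subspace $\z$ is central, and $[\n_1,\n_1]\subset\z$. In the Levi subgroup ${\rm GL}(X)\times\U(V_0)$, the second factor acts trivially on $\z$. Over $\bar F$, the first factor acts by the tensor product representation of ${\rm GL}(r)\times{\rm GL}(r)$ in case (a), and by the symmetric or exterior square of ${\rm GL}(2r)$, $2r\geq4$, in case (b). In each case its kernel consists of the scalars which are central in $\U(V)$. Hence the kernel on $\z$ of the corresponding Levi subgroup of $\mathbf G$ is the isomorphic image of the connected isometry group of $V_0$.

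In case (a), the group $M_\ad$ is trivial or of the form considered in Lemma \ref{compact}. So $L^2(G/C)\leq\gamma$ for the center $\mathbf C$ of $\mathbf M$, by Lemma \ref{descent}. The kernel of $C$ on $\z$ is the center $S=E^1$ of $\U(V_0)$. In case (b), write $V_0$ as an orthogonal sum of lines, and let $S=L_1^1\times\dots\times L_d^1$ be a maximal torus of $\U(V_0)$ preserving these lines; each $L_i/F$ is quadratic. Then $S$ is the kernel on $\z$ of a maximal torus of the Levi subgroup. In both cases Lemma \ref{basic}, applied to the commutative algebra $\z$ with no central subgroup, gives
\begin{equation}\label{Sgamma}
 L^2(G/S)\leq\gamma.
\end{equation}

In both cases $S=\prod_iL_i^1$ and $\n_1=\bigoplus_i\n_{1,i}$, where $\n_{1,i}$ is an $L_i$-vector space on which $S$ acts by scalars through its $i$-th factor. The $F$-dimension of $\n_{1,i}$ is $2rd\geq6$ in case (a), and $4r\geq8$ in case (b). Write $L_i=F(\delta_i)$, and let $\ell\in\z^*$. The quadratic form
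$$
 v\longmapsto\ell([v,\delta_iv])
$$
on $\n_{1,i}$ has more than four variables, so it vanishes at some $v_i\neq0$. Then $\x_i=L_iv_i$ satisfies $[\x_i,\x_i]\subset\ker\ell$, and $L_i^1$ acts faithfully on $\x_i$. Applying Lemma \ref{basic} to the $\x_i$ in turn, we get $I(1,\ell)\cong\infty I(S,\ell)$ for every $\ell$. Measurable fields of representations which are pointwise equivalent have equivalent direct integrals; see Sect.~8.2 of \cite{Di}. By \eqref{Zdecomp} we obtain $\lambda\cong\infty L^2(G/S)$, and \eqref{Sgamma} completes the proof.
\end{proof}

\section{Hermitian groups not of tube type}
In this section $G$ is a critical real group. It is connected: one has $G=AG^0$, and the cocharacter lattice of $\mathbf A$ is spanned by the coroots of the long relative roots, which factor through ${\rm SL}(2)$.

\subsection{A circle contained in every torus}\label{circlesec}
Let $K$ be a maximal compact subgroup, and write $\g_\C=\p^-\oplus\mathfrak k_\C\oplus\p^+$. We take roots with respect to a maximal torus of $K$. Let $\zeta$ be the cocharacter with weights $-1,0,1$ on the three summands. Let $\beta_1,\dots,\beta_r$ be Harish-Chandra's strongly orthogonal roots in $\p^+$. We may assume that $\mathfrak a={\rm Lie}(A)$ lies in the sum of the corresponding copies of $\mathfrak{sl}_2$ and is orthogonal to $\mathfrak k$. Define
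\begin{equation}\label{mu}
 \mu=2\zeta-(\beta_1^\vee+\dots+\beta_r^\vee),\qquad C=\mu(S^1)\subset K.
\end{equation}
By Moore's theorem \cite{Mo}, the number $\langle\alpha,\sum\beta_i^\vee\rangle$ is $1$ or $2$ for the roots $\alpha$ in $\p^+$, and is $0$ or $\pm1$ for the compact roots. The odd values occur exactly for the roots whose Cayley transform restricts to half a long relative root. Such roots exist in $\p^+$, because $G$ is not of tube type. Thus
\begin{equation}\label{weights}
 \text{the weights of $\mu$ are $0,1$ on $\p^+$, and $0,\pm1$ on $\g_\C$.}
\end{equation}

\begin{proposition}\label{circle}
 We have $\gamma\cong\infty L^2(G/C)$.
\end{proposition}
\begin{proof}
Let $\mathbf H$ be the centralizer of $C$. By \eqref{weights}, $\mu$ is conjugate over $\C$ to a fundamental coweight, so the center of $\mathbf H$ is the one-dimensional torus with real points $C$. Since $\langle\beta_i,\mu\rangle=0$, we have $\mathbf A\subset\mathbf H$. The roots of $\mathbf H$ are those with $\langle\alpha,\sum\beta_i^\vee\rangle$ even, so its relative root system is reduced. By Lemma \ref{compact} and ii) of Proposition \ref{first}, the group $H_\ad$ is full. In view of Lemmas \ref{weyl} and \ref{descent}, it remains to show that every maximal torus $T$ of $G$ contains a conjugate of $C$.

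After conjugation, ${\rm Lie}(T)=\mathfrak t'\oplus\mathfrak a'$ with $\mathfrak t'\subset\mathfrak k$ and $\mathfrak a'\subset\mathfrak a$. Then $\exp\mathfrak t'$ is a maximal torus of the centralizer of $\mathfrak a'$ in $K$. This compact group contains $C$, so a conjugate of $C$ lies in $\exp\mathfrak t'$.
\end{proof}

\subsection{Representations without fixed vectors}
Let $\pi_\tau$ denote the holomorphic discrete series representation whose space of $K$-finite vectors is ${\rm Sym}(\p^+)\otimes\tau$. Let $\mathcal E$ consist of those $\pi_\tau$ for which all weights of $\mu$ on $\tau$ are strictly positive, together with their contragredients. This set is infinite, since one can take for $\tau$ any large power of $\det\p^+$.

\begin{lemma}\label{nofixed}
 Only countably many irreducible unitary representations $\pi$ of $G$ satisfy $\pi^C=0$. The discrete series representations among them are exactly the members of $\mathcal E$.
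\end{lemma}
\begin{proof}
Assume that $\pi^C=0$, and decompose the $K$-finite vectors into weight spaces for $\mu$. By \eqref{weights}, the action of $\g_\C$ changes weights by at most one. Since the weight zero is absent, the vectors of positive weight span a submodule. Passing to the contragredient if necessary, we may assume that all weights are positive.

Regard $\mu$ and $\zeta$ as elements of $i\mathfrak k$. The average of ${\rm Ad}(k)\mu$ over $K$ is central, hence equal to $c\zeta$. Here $c>0$, because the Killing form pairs $\mu$ and $\zeta$ positively by \eqref{weights}. Thus $\zeta$ acts on every $K$-type by a positive integer. Its lowest eigenspace is annihilated by $\p^-$. So $\pi$ is a lowest weight representation, and is determined by its lowest $K$-type. This proves countability, and shows that $\pi=\pi_\tau$ if $\pi$ is in the discrete series. Finally, by \eqref{weights}, the weights on ${\rm Sym}(\p^+)\otimes\tau$ are all positive if and only if those on $\tau$ are.
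\end{proof}

\section{Weil representations}
In this section $F$ is non-archimedean. We construct supercuspidal representations without torus periods for the three critical groups of rank one.

\subsection{The dual pairs}\label{pairssec}
Let $D$ be a quadratic extension $E$ or the quaternion division algebra, with involution $a\mapsto\bar a$. Let $(V,h)$ be a non-degenerate skew-Hermitian space over $D$ of dimension $n$, and let $H=\U(V)$. (For $D=E$, Hermitian and skew-Hermitian forms differ by a scalar. For quaternionic $D$, all $F$-points of the isometry group lie in its identity component.) If $D$ is quaternionic and $V=\langle\delta_1,\dots,\delta_n\rangle$, put ${\rm disc}(V)=\prod\delta_i^2\in F^\times/F^{\times2}$.

Let $Y$ be the anisotropic Hermitian space over $D$ with $\dim_FY=4$. Thus $Y$ is a plane if $D=E$ and a line otherwise. The quadratic form $Q(y)=(y,y)$ is anisotropic, and by Springer's theorem it stays so over every extension of odd degree. The space $\W=Y\otimes_DV$ is symplectic, and $(H,\U(Y))$ is a dual pair.

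We fix the Weil representation by doubling. Let $V^\square=(V,h)\oplus(V,-h)$, and let $P\subset\U(V^\square)$ be the stabilizer of the diagonal, with the Levi subgroup that also stabilizes the antidiagonal. By Theorem 3.1 of \cite{Ku}, the group $\U(V^\square)$ has a Weil representation $\omega^\square$ on $\Sch(\W)$ in which $P$ acts by
\begin{equation}\label{siegel}
 (\omega^\square(m(a))\Phi)(w)=|a|_\W^{1/2}\,\Phi(wa),\qquad(\omega^\square(n(b))\Phi)(w)=\psi(Q_b(w))\Phi(w).
\end{equation}
Here $|a|_\W$ is the module of $a\in{\rm GL}_D(V)$ on $\W$, and $Q_b$ is the quadratic form obtained from the Hermitian form $b$ and the form on $Y$. It is essential that no character occurs in the first formula. For $D=E$ this means that we take the trivial splitting character, as we may since $\dim_EY$ is even. Restricting the splitting to $H\times1$ defines a Weil representation $\omega$ of $H$, whose matrix coefficients have the form
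\begin{equation}\label{coefficient}
 \langle\omega(g)\varphi,\varphi'\rangle=(\omega^\square(g,1)\Phi)(0),\qquad\Phi\in\Sch(\W);
\end{equation}
see \cite{HKS}. We always work with smooth vectors.

Doubling $Y$ in place of $V$ gives a commuting action of $\U(Y)$. For $D=E$ any splitting character will do. For quaternionic $D$ the splitting over the perfect group $\U(Y^\square)$ is unique, and the first formula in \eqref{siegel} acquires the factor $({\rm disc}(V),{\rm Nrd}\,a)_F$; see again \cite{Ku}.

We will use the fact that the full theta lift of an irreducible representation has finite length; see Chapter 3, IV.4 of \cite{MVW}. In particular, \emph{if $V$ is anisotropic, then the isotypic components of $\omega$ under either member of the pair are finite-dimensional.}

\subsection{Restriction to tori}
\begin{proposition}\label{torus}
 Assume that $n$ is odd. Then every maximal torus $T$ of $H$ has a compact subgroup $T'$ with $\omega^{T'}=0$.
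\end{proposition}
\begin{proof}
The commutant of $\mathbf T$ in $\End_D(V)$ is an \'etale algebra of dimension $2n$ over $F$. It is stable under the adjoint involution, $T$ is its unitary group, and its self-adjoint elements form an algebra of dimension $n$. The latter has a field factor $F_1$ of odd degree over $F$. Let $V_1$ be the corresponding orthogonal summand of $V$. Then $D_1=D\otimes F_1$ is a division algebra, $V_1$ is a line over $D_1$, and $h|_{V_1}$ is the trace of a skew-Hermitian $D_1$-valued form $h_1$. The isometry group $T'$ of $h_1$ is the norm-one group of a quadratic field extension of $F_1$. It is a compact direct factor of $T$.

Let $H_1\subset\U(V^\square)$ be the isometry group of the $D_1$-space $(V_1,h_1)\oplus(V_1,-h_1)$, and let $P_1=H_1\cap P$. Then $P_1$ has Levi subgroup $D_1^\times$ and unipotent radical $F_1$, and its modulus character is $|a\bar a|_{F_1}$. Write $\W=Y_1\oplus\W'$, where $Y_1=Y\otimes_DV_1\cong Y\otimes_FF_1$. In a suitable coordinate, $n(b)$ acts for $b\in F_1$ as multiplication by
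$$
 (y,w')\longmapsto\psi({\rm Tr}_{F_1/F}(bQ(y))).
$$
An element $a\in D_1^\times$ acts trivially on $\W'$. On the four-dimensional quadratic $F_1$-space $Y_1$ it acts as a similitude with factor $a\bar a$. Hence $|a|_\W^{1/2}=|a\bar a|_{F_1}$.

By \eqref{siegel}, the function $g\mapsto(\omega^\square(g)\Phi)(0)$ on $H_1$ therefore transforms under $P_1$ by the modulus character; it is a density on $P_1\backslash H_1$. Every isotropic line in the doubled space is the graph of an element of $T'$, so $T'\times1$ acts simply transitively on $P_1\backslash H_1$. It follows that the distribution
$$
 \Lambda(\Phi)=\int_{T'}(\omega^\square(t,1)\Phi)(0)\,dt
$$
is invariant under all of $H_1$.

Since $Q$ is anisotropic over $F_1$, invariance under the $n(b)$ shows that $\Lambda$ is supported on $y=0$. On this subspace $m(a)$ acts by the scalar $|a\bar a|_{F_1}$, which is not always $1$. Hence $\Lambda=0$. By \eqref{coefficient}, the projection onto $\omega^{T'}$ is zero.
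\end{proof}

\subsection{Supercuspidal constituents}
The center $Z_H$ of $H$ and the center of $\U(Y)$ have the same image in ${\rm Sp}(\W)$. So $\omega^{Z_H}$ is the subspace on which the center of $\U(Y)$ acts by a certain character $\eta$. In one case we need to know this character.

\begin{lemma}\label{sign}
 If $D$ is quaternionic and ${\rm disc}(V)=1$, then $\eta=1$.
\end{lemma}
\begin{proof}
The groups $\U(V^\square)$ and $\U(Y^\square)$ act on the same space $\Sch(\W)$. Both contain the symplectic map $(-1,1)$, which interchanges the diagonal and the antidiagonal. We must show that its two lifts agree.

An element interchanging these two subspaces acts by a Fourier transform, so it sends $\Phi$ to a function whose value at $0$ is a positive multiple of $\varepsilon\int\Phi$, with $|\varepsilon|=1$. For both groups the Levi subgroup acts without a character, so $\varepsilon$ depends only on the group. We may thus compute $\varepsilon$ from the Weyl element of the subgroup ${\rm SL}(2,F)$ containing the $n(tb)$, $t\in F$, for one non-degenerate $b$. It is then the Weil index of $Q_b$. Recall that a quaternary form of discriminant one has Weil index $1$ if it is isotropic, and $-1$ otherwise.

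For $\U(V^\square)$ we can take $Q_b$ to be a sum of $n$ copies of $Q$, so $\varepsilon=(-1)^n$. For $\U(Y^\square)$, the element $b$ is a non-zero pure quaternion. Up to a scalar, $Q_b$ is the sum of the forms
$$
 Q_i(x)={\rm Trd}(b\bar x\delta_ix),\qquad x\in D.
$$
We have $Q_i(xu)=u\bar u\,Q_i(x)$ for $u\in F(b)$, so $Q_i$ has discriminant one. It is isotropic if and only if a conjugate of $\delta_i$ anticommutes with $b$. By the Skolem--Noether theorem, this means that $(b^2,\delta_i^2)_F=-1$. Hence $\varepsilon=\prod_i\big(-(b^2,\delta_i^2)_F\big)=(-1)^n$ for this group as well.
\end{proof}

\begin{proposition}\label{cuspidal}
 Assume that $V$ has Witt index one, and that $n=3$, or $n=5$ and $D$ is quaternionic. Then $\omega^{Z_H}$ contains an irreducible supercuspidal representation of $H$. If $n=3$, it contains infinitely many inequivalent ones.
\end{proposition}
\begin{proof}
Let $V_0$ be the anisotropic kernel of $V$. We use the mixed model $\omega=\Sch(Y)\otimes\omega_0$, where $\omega_0$ is a Weil representation for $(\U(V_0),\U(Y))$ and $\U(Y)$ acts linearly on $\Sch(Y)$. The transvections along an isotropic line form a group $Z\cong F$, which acts as multiplication by $\psi(bQ(y))$. Since $Q$ is anisotropic, evaluation at $y=0$ identifies the coinvariants $\omega_Z$ with $\omega_0$.

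Let $\rho$ be an irreducible representation of the compact group $\U(Y)$ such that
\begin{equation}\label{rho}
 \text{$\rho$ has central character $\eta$, occurs in $\omega$, and does not occur in $\omega_0$.}
\end{equation}
Then the $\rho$-isotypic part of $\omega$ lies in $\omega^{Z_H}$ and has zero Jacquet module. As $H$ has rank one and compact center, this part is a non-zero direct sum of supercuspidal representations. A given representation of $H$ arises from only finitely many $\rho$, since theta lifts have finite length. So it suffices to find one $\rho$ as in \eqref{rho} for $n=5$, and infinitely many for $n=3$.

\underline{$D=E$, $n=3$}: The stabilizer $\U(Y)_y$ of a vector $y\neq0$ is isomorphic to $E^1$ and meets the center trivially. Restricting functions to the orbit of $y$ shows that $\omega$ contains the representation of $\U(Y)$ induced from some character of $\U(Y)_y$. Its $\eta$-part is induced from a character of a maximal torus, and so has infinitely many inequivalent constituents. The $\eta$-part of $\omega_0$ is an isotypic component for $\U(V_0)=E^1$, and is finite-dimensional.

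\underline{$D$ quaternionic, $n=3$}: Now $\U(Y)$ acts freely on $Y\setminus\{0\}$, so every $\rho$ occurs in $\omega$. Write $V_0=\langle\delta\rangle$. Choose a non-zero pure quaternion $\delta'$ with $\delta'^2\notin\delta^2F^{\times2}$, and let $\omega_0'$ be the Weil representation for $\langle\delta'\rangle$. Both eigenspaces of $-1$ on $\omega_0'$ are infinite-dimensional, while its isotypic components are finite-dimensional. So $\omega'_0$ contains infinitely many $\rho$ with central character $\eta$. The space $\langle\delta,-\delta'\rangle$ is anisotropic, so the $\U(Y)$-invariants in $\omega_0\otimes\overline{\omega_0'}$ are finite-dimensional. Hence only finitely many of these $\rho$ occur in $\omega_0$.

\underline{$D$ quaternionic, $n=5$}: The anisotropic space of dimension three has discriminant one \cite{Ts}. Hence ${\rm disc}(V)=1$, and $\eta=1$ by Lemma \ref{sign}. Let $\rho$ be trivial; it occurs in $\omega$ as in the previous case. By the conservation relation \cite{SZ}, the dimensions at which $\rho$ first occurs in the split Witt tower and in the tower of $V_0$ add up to $2\dim_DY+3=5$. The former is $0$, so $\rho$ does not occur in $\omega_0$.
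\end{proof}

\section{The unramified group \texorpdfstring{$\PU(5)$}{PU(5)}}
In this section $E/F$ is unramified, with residue field extension $k/\mathbb F_q$, and $\varpi$ is a uniformizer of $F$. Adjoints are denoted by $*$.

\subsection{A lemma on finite unitary groups}
Let $V_3$ and $V_2$ be non-degenerate Hermitian spaces over $k$ of dimensions $3$ and $2$. Let $\rho_2$ be a cuspidal representation of $\U(V_2)/k^1\cong\PGL(2,\mathbb F_q)$. It has no vector fixed by the group of transvections along an isotropic line.

The Weil representation of $\U(V_3)$ has character $g\mapsto-(-q)^{\dim\ker(g-1)}$; see \cite{Ge}. Let $\rho_3$ be its subspace fixed by the center, which has dimension $q^2-q$. Then $\rho_3$ has no vector fixed by any of the following subgroups:
\begin{enumerate}
 \item[(A)] the group of transvections along an isotropic line;
 \item[(B)] the group of unitary scalars on a non-degenerate line or plane, acting trivially on the complement;
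 \item[(C)] the unitary group, of order $q^3+1$, of a $*$-stable cubic field in $\End(V_3)$.
\end{enumerate}
To see this, sum the character over the product of the subgroup with the center. For (A) the sum is $q^3-(q-1)q^2-q^2=0$. For (B) the product consists of the matrices ${\rm diag}(a,b,b)$, and the sum over $a$ has the factor $-q+q$. For (C) the sum is $q^3-q^3$.

We grade $\End(V_3\oplus V_2)$ by calling a map even if it preserves the two summands, and odd if it sends each into the other.

\begin{lemma}\label{finite}
 Let $R=R_0\oplus R_1$ be a commutative, graded, $*$-stable subalgebra of $\End(V_3\oplus V_2)$ which contains $1$ and has dimension $5$ over $k$. Then the group $\{x\in R_0:xx^*=1\}$ fixes no non-zero vector in $\rho_3\otimes\rho_2$.
\end{lemma}
\begin{proof}
Note that every $*$-stable $k$-subspace has a basis of self-adjoint elements. Also, if $x$ is self-adjoint of rank one and $x^2=0$, then the elements $1+tx$ with $t+\bar t=0$ form a full group of transvections. Let $I\subset\End(V_3)$ be the ideal of elements of $R_0$ that vanish on $V_2$. The quotient $R_0/I$ is a commutative subalgebra of $\End(V_2)$, so its dimension is at most $2$.

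Assume first that $I\neq0$. If the nilradical of $I$ is non-zero, its last non-zero power contains a self-adjoint $x\neq0$ with $x^2=0$. This element has rank one, and (A) applies. Otherwise $I$ is a product of fields. If it contains a self-adjoint idempotent of rank $1$ or $2$, then (B) applies. If not, its only non-zero self-adjoint idempotent is the identity of $V_3$. Then $I$ is a field, since a primitive idempotent $e\neq e^*$ would give the idempotent $e+e^*$ of even rank. No non-zero odd element commutes with the projection onto $V_3$, so $R_1=0$. Hence $\dim I=3$, and (C) applies.

From now on let $I=0$, so that $\dim R_0\leq2$ and $\dim R_1\geq3$. A self-adjoint $y\in R_1$ is given by a map $b:V_2\to V_3$ and its adjoint, and $y^2=(bb^*,b^*b)$. If $b=vw^*$ has rank one, with $v\in V_3$ and $w\in V_2$, then
\begin{equation}\label{square}
 y^2=\big((w,w)\,vv^*,\ (v,v)\,ww^*\big).
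\end{equation}

Suppose that $R_0$ contains an idempotent $e\neq0,1$. Then $R_0=ke\oplus k(1-e)$. Since $e$ and $1-e$ have different ranks, $e=e^*$. Thus $eV_2$ is a non-degenerate line. If $eR_1$ contains a self-adjoint $y\neq0$, then $y^2$ has rank one on $V_3$ by \eqref{square}. As $y^2\in ke$, the space $eV_3$ is a line, and $eR$ is a commutative algebra of $2\times2$ matrices. So $\dim eR_1\leq1$ in any case. The same holds for $1-e$, contradicting $\dim R_1\geq3$.

Hence $R_0$ is local. Let $y\in R_1$ be self-adjoint and non-zero. Then $y^2$ is not invertible on $V_3$, so it is nilpotent, and $(y^2)^2=0$ since $\dim R_0\leq2$. Therefore $bb^*$ has rank at most one. This forces $b$ to have rank one, and taking the trace in \eqref{square} gives $(v,v)(w,w)=0$. If $(v,v)\neq0$, then $y^2$ vanishes on $V_3$ and is a non-zero nilpotent on $V_2$; the assertion follows from the cuspidality of $\rho_2$. If $(v,v)=0$, then $y^2\in I=0$, so $(w,w)=0$ too.

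We are left with the case that $v$ and $w$ are isotropic for every such $y$. The maps $b$ form an $\mathbb F_q$-space of dimension at least $3$. Since all have rank at most one, the non-zero ones have a common image or a common kernel. We thus obtain an $\mathbb F_q$-subspace of $V_2$ or $V_3$ of dimension at least $3$ on which $(u,u)$ vanishes. This is impossible, because both spaces have Witt index $2$ as quadratic spaces over $\mathbb F_q$.
\end{proof}

\subsection{A maximal compact subgroup}
Let $V=E^5$ with the Hermitian form $h={\rm diag}(1,1,1,\varpi,\varpi)$, and let $H=\U(V)$. Let $\mathcal L=\mathfrak o_E^5$, with dual lattice $\mathcal L^\vee$. We take
$$
 V_3=\mathcal L/\varpi\mathcal L^\vee,\qquad V_2=\mathcal L^\vee/\mathcal L,
$$
with the forms induced by $h$ and $\varpi h$. The stabilizer $J$ of $\mathcal L$ in $H$ maps onto $\U(V_3)\times\U(V_2)$. Let $\kappa$ be the pullback of $\rho_3\otimes\rho_2$ to $J$. It is trivial on the center of $H$.

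\begin{proposition}\label{U5}
 For every maximal torus $T$ of $H$ we have $\kappa^{J\cap T}=0$.
\end{proposition}
\begin{proof}
Let $\mathcal O$ be the ring of endomorphisms of $V$ that commute with $\mathbf T$ and preserve $\mathcal L$ and $\mathcal L^\vee$. It is commutative, $*$-stable and free of rank $5$ over $\mathfrak o_E$. Its unitary group is $J\cap T$. Let $\mathcal J$ be the ideal of all $x\in\mathcal O$ with $x\mathcal L^\vee\subset\mathcal L$ and $x\mathcal L\subset\varpi\mathcal L^\vee$. Then $\mathcal J^2\subset\varpi\mathcal O\subset\mathcal J$.

The ring $R_0=\mathcal O/\mathcal J$ acts faithfully on $V_3\oplus V_2$ by even maps. An element $x\in\mathcal J$ gives an odd map, induced by $x$ on $V_2$ and by $\varpi^{-1}x$ on $V_3$. This embeds $R_1=\mathcal J/\varpi\mathcal O$ into the odd maps, compatibly with $*$. The product of the odd maps given by $x$ and $x'$ is the even map given by $\varpi^{-1}xx'$. Hence $R=R_0\oplus R_1$ satisfies the hypotheses of Lemma \ref{finite}.

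It remains to lift unitary elements of $R_0$ to unitary elements of $\mathcal O$. Choose $a\in\mathfrak o_E$ with $a+\bar a=1$. If $xx^*=1+j$ with $j\in\mathcal J^m$, then $x'=x(1-aj)$ satisfies $x'x'^*\in1+\mathcal J^{2m}$. Iterating this gives the lift.
\end{proof}

\section{The main results}
We now prove the theorems announced in the introduction.

\subsection{Equivalence with the regular representation}
\begin{theorem}\label{maintheorem}
 Let $\mathbf G$ be an absolutely simple adjoint group over a local field of characteristic zero. Assume that $G$ is neither compact nor critical. Then the representation of $G$ on $L^2(\g)$, the conjugation representation on $L^2(G)$, and the regular representation are unitarily equivalent.
\end{theorem}
\begin{proof}
By Propositions \ref{first} and \ref{nonreduced} we have $\gamma\sim\lambda$. By Lemma \ref{weyl}, the first two representations are equivalent and $\gamma\cong\infty\gamma$. Hence $\gamma\cong\infty\lambda\cong\lambda$.
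\end{proof}

\subsection{The critical real groups}
\begin{theorem}\label{realtheorem}
 Let $G$ be real and Hermitian, not of tube type, and let $\mu$ be as in \eqref{mu}. Let $\mathcal E$ be the infinite set of holomorphic discrete series representations on whose lowest $K$-type $\mu$ has only positive weights, together with their contragredients. Then
 $$
  \gamma\cong\infty\int^\oplus_{\pi\notin\mathcal E}\pi\,d\pi.
 $$
 No member of $\mathcal E$ is weakly contained in $\gamma$.
\end{theorem}
\begin{proof}
The atoms of the Plancherel measure are the discrete series representations. So, by Lemma \ref{nofixed}, the set of $\pi$ with $\pi^C=0$ differs from $\mathcal E$ by a null set. The formula now follows from Proposition \ref{circle} and \eqref{plancherel}. The last statement holds because discrete series representations are isolated in the tempered dual.
\end{proof}

Together with Theorem \ref{maintheorem} and Lemma \ref{compact}, this decides the conjecture of Gan and Gomez for all groups over $\R$ and $\C$.

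\subsection{The critical \texorpdfstring{$p$}{p}-adic groups}
\begin{theorem}\label{padictheorem}
 Let $F$ be non-archimedean, and let $G$ be $\PU(3)$, $\PSO(6)$, $\PSO(10)$, or $\PU(5)$ with $E/F$ unramified. Then there is a non-zero $f\in C_c^\infty(G)$ with $\gamma(f)=0$. In particular, $\lambda$ is not weakly contained in $\gamma$.
\end{theorem}
\begin{proof}
Let $H$ be the corresponding isometry group. Then $H/Z_H$ is open in $G$, and we extend functions on it by zero. By i) of Lemma \ref{descent}, it suffices to find $f\neq0$ in $C_c^\infty(H/Z_H)$ which acts as zero on every $L^2(H/T)$. The kernel of this operator is, up to a constant,
\begin{equation}\label{kernel}
 (x,y)\longmapsto\int_Tf(xty^{-1})\,dt.
\end{equation}
In the first three cases, let $f$ be the complex conjugate of a non-zero matrix coefficient of a supercuspidal subrepresentation of $\omega^{Z_H}$; one exists by Proposition \ref{cuspidal}. Then $f$ has compact support. By Proposition \ref{torus} its integral over every set $xT'y^{-1}$ vanishes, so \eqref{kernel} is zero.

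For $\PU(5)$, let $f$ be the conjugate of the character of $\kappa$, supported on $J$. The restriction of $L^2(H/T)$ to $J$ is a direct sum of spaces $L^2(J/J\cap gTg^{-1})$. By Proposition \ref{U5}, none of these has a constituent in common with $\kappa$, so $f$ acts as zero.

Finally, $\lambda(f)\neq0$ whenever $f\neq0$.
\end{proof}

The first argument also applies to the anisotropic quaternionic space of dimension three, since then $H$ is compact and $\omega^{Z_H}\neq0$. The adjoint group is anisotropic of type $A_3$. So the conjecture also fails for $\PGL(1,D)$ when $D$ is a division algebra of degree four.

\begin{theorem}\label{U3theorem}
 Let $F$ be non-archimedean and $G=\PU(3)$. Let $\mathcal E$ be the set of supercuspidal representations of $G$ that are theta lifts from the anisotropic Hermitian plane, with trivial splitting character on $\U(3)$. Then $\mathcal E$ is infinite, none of its members is weakly contained in $\gamma$, and
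 $$
  \gamma\cong\infty\int^\oplus_{\pi\notin\mathcal E}\pi\,d\pi.
 $$
\end{theorem}
\begin{proof}
We use the notation of Sect.~\ref{pairssec}. Since $\dim V$ is odd, $G=H/Z_H$. The first two assertions follow from Proposition \ref{cuspidal} and the proof of Theorem \ref{padictheorem}.

For a non-degenerate line $l\subset V$, let $C_l\cong E^1$ be the image of $\U(l)$ in $G$. It is the center of the stabilizer of $l$. The adjoint group of this stabilizer is a form of $\PGL(2)$, which is full by Lemma \ref{compact} and Proposition \ref{first}. So $L^2(G/C_l)\leq\gamma$ by Lemma \ref{descent}. Since $\gamma\leq\lambda$, it suffices by \eqref{plancherel} to show that almost every tempered $\pi\notin\mathcal E$ has a $C_l$-fixed vector for some $l$.

Let $\pi\notin\mathcal E$ be supercuspidal. By the conservation relation \cite{SZ}, the dimensions at which $\pi$ first occurs in the two even Witt towers add up to $2\cdot3+2=8$. In the tower of $Y$ this dimension is at least $4$. Hence $\pi$ occurs in the Weil representation for the split space of dimension $4$, which is the linear action of $H$ on $\Sch(V^2)$. Being supercuspidal, $\pi$ embeds into $\Sch(V^2)$. A non-zero function in its image is non-zero at some pair of vectors spanning a non-degenerate plane, because such pairs are dense. Evaluation at this pair is invariant under $\U(l)$, where $l$ is the orthogonal complement of the plane. As $\U(l)$ is compact, $\pi^{C_l}\neq0$.

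Outside a null set, a non-supercuspidal tempered $\pi$ is an irreducible unitary principal series representation, or the square-integrable subrepresentation of a reducible standard module \cite{Ke}. These are generic \cite{CS}. We produce a fixed vector by the averaging argument of Roberts and Schmidt; see Sect.~7.2 of \cite{RS}. Choose $l$ with hyperbolic complement. Then $C=C_l$ normalizes a maximal unipotent subgroup $N$, and acts freely on the non-trivial characters of $N/[N,N]\cong E$. Let $\Lambda$ be a Whittaker functional for such a character $\theta$, and let $v$ be a smooth vector with $\Lambda(v)=1$. Let $C'\subset C$ be an open subgroup fixing $v$. By compactness there is a compact open subgroup $N_0\subset N$, normalized by $C$, such that the stabilizer $C''$ of $\theta|_{N_0}$ in $C$ lies in $C'$. Put
$$
 w={\rm vol}(N_0)^{-1}\int_{N_0}\theta(n)^{-1}\pi(n)v\,dn.
$$
Then $c\mapsto\Lambda(\pi(c)w)$ is the characteristic function of the open subgroup $C''$. Hence $\int_C\pi(c)w\,dc$ is a non-zero $C$-fixed vector.
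\end{proof}

\section{Two applications}
In this section $G$ is neither compact nor critical.

\subsection{Torus periods}
\begin{corollary}
 Every discrete series representation $\pi$ of $G$ embeds into $L^2(G/T)$ for some maximal torus $T$. In particular, its smooth vectors carry a non-zero $T$-invariant functional. If the relative root system is reduced, one can take any $T$ containing a maximal split torus.
\end{corollary}
\begin{proof}
By Theorem \ref{maintheorem}, $\pi$ embeds into $\gamma$, and hence into one of the summands in Lemma \ref{weyl}. The functional is evaluation at the base point. The last statement follows from ii) of Proposition \ref{first}.
\end{proof}

\subsection{Integrals over cosets of tori}
For the corresponding transform on compact symmetric spaces, see \cite{GJ}.
\begin{corollary}\label{radon}
 Let $f\in C_c(G)$. If $\int_Tf(gt)\,dt=0$ for all $g\in G$ and all maximal tori $T$, then $f=0$.
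\end{corollary}
\begin{proof}
The set $xTy^{-1}$ is a coset of the torus $yTy^{-1}$. So the kernel \eqref{kernel} of $f$ on each $L^2(G/T)$ vanishes, and $\gamma(f)=0$. By Theorem \ref{maintheorem} we get $\lambda(f)=0$, and hence $f=0$.
\end{proof}

For the groups in Theorem \ref{padictheorem} this statement is false.

\end{document}
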